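\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}^1}
\def\ii{{\mathrm i}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\bla{{\bar\lambda}}
\def\hla{{\hat\lambda}}
\def\hX{{\hat X}}
\def\Tt{T^{\mathrm{test}}}
\def\Tm{T^{\mathrm{mod}}}
\def\fo{{\mathrm{formal}}}
\def\rt{{\mathrm{right}}}
\def\lt{{\mathrm{left}}}
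\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Stokes phenomenon beyond the special locus]{The Stokes phenomenon of the 2D Toda Dubrovin--Frobenius manifold beyond the special locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlet and Hern\'andez Iglesias obtained Stokes matrices for the infinite-dimensional 2D Toda Dubrovin--Frobenius manifold on a two-dimensional locus, by Borel resummation. We carry out the resummation at every point where the two superpotentials are algebraic functions. These points are dense, and discrete canonical coordinates are allowed. The resummed solutions form a complete family, and their Stokes matrices split into finite blocks, which we compute. We then prove the converse: the Borel transforms have finitely many singular points and finitely many independent branches only at algebraic points. Finally, we show that the construction extends to no open subset of the manifold, however the free parameters of the formal solutions are chosen.
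\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A semisimple Dubrovin--Frobenius manifold of finite dimension is determined locally by the monodromy data of a linear differential equation in an auxiliary variable $\zeta$, the Dubrovin equation~\cite{Dub96, Dub99}. Chief among these data is the Stokes matrix at $\zeta=\infty$. It is locally constant, so one may compute it at any convenient point.

Carlet, Dubrovin and Mertens~\cite{CDM11} associated with the 2D Toda hierarchy an infinite-dimensional Dubrovin--Frobenius manifold $M_0$, whose points are pairs of superpotentials $\lambda(z)$, $\bla(z)$ defined on the two sides of the unit circle. Its Dubrovin equation was solved near $\zeta=0$ in~\cite{CM15}. For related manifolds see~\cite{WZ14, MWZ24}.

The irregular singularity was studied by Carlet and Hern\'andez Iglesias~\cite{CH22}. They showed that the formal solutions attached to the continuous canonical coordinates $u_p$, $p\in S^1$, contain infinitely many free constants, and they selected those given by saddle point expansions, $dy_p^\fo$. On the locus
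\begin{equation}\label{eq:special}
\lambda=z-v-e^uz^{-1},\qquad \bla=v+e^uz^{-1},
\end{equation}
with $|e^u|<1$, they resummed these series to a complete family of weak solutions expressed by Bessel functions. Their main result~\cite[Theorems 7.10 and 7.11]{CH22} is that the Stokes matrices couple $p$ only to $-p$, through the block $\left(\begin{smallmatrix}1&-2\\0&1\end{smallmatrix}\right)$ and its transpose. We know of no computation at any other point. In this paper we determine how far the construction extends.

First, we work at an arbitrary point of $M_0$. We give an integral formula for the general formal solution, characterize $dy_p^\fo$ by a single linear condition, and reduce the analytic continuation of its Borel transform to that of the inverse function of $\lambda_\sigma=\sigma\bla+(\sigma-1)\lambda$.

We then consider the \emph{algebraic points}, where $\lambda$ and $\bla$ are algebraic functions of $z$. They are dense in $M_0$. At each of them, with no genericity assumption, the formal solutions resum to a complete family of weak solutions (Propositions~\ref{prop:sum} and~\ref{prop:complete}). The Stokes matrices consist of one finite block for each $\sigma$, computed in Theorem~\ref{thm:stokes}; the discrete canonical coordinates belong to the blocks $\sigma=0,1$. In the nondegenerate case $S_-=S_+^T$, and $S_++S_-$ is a Gram matrix of roots of type $A$. Two features are invisible on~\eqref{eq:special}. The blocks involve exponents that do not belong to the spectrum of the multiplication by the Euler field, and their size is unbounded near every point.

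Finally, we ask whether such a theorem can hold on all of $M_0$, and give two negative answers. By Theorem~\ref{thm:converse}, the Borel transforms of the $dy_p^\fo$ have finitely many singular points and finitely many linearly independent branches \emph{if and only if} the point is algebraic. No growth condition is assumed. By Theorem~\ref{thm:nogo}, on a dense subset of $M_0$ the saddle point solutions are Borel summable in no direction at all, and for all but finitely many $p$ no choice of the free constants gives a series summable in two opposite directions.

As in~\cite{CH22}, our Stokes relations hold between weak functionals. We do not classify the transcendental points at which resummation may be possible with infinitely many singularities or branches; see however Remark~\ref{rem:anypoint}.

The tools used for the resummation are classical. The description of Borel transforms and Stokes multipliers of exponential integrals by vanishing cycles goes back to Pham~\cite{Pha83} and Berry--Howls~\cite{BH91}; see~\cite{FF24, LLT26} for recent accounts. The contour deformation in Theorem~\ref{thm:stokes} is the one that computes the Stokes matrices of the Laplace transform of a Fuchsian system~\cite{BJL81, Mal91, DHMS20}. What is new is the construction of solutions of the infinite-dimensional equation to which these tools apply, their completeness, and the two converse theorems.

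\subsection*{Organization of the paper}
Section~\ref{sec:manifold} collects the facts about $M_0$ that we need. Section~\ref{sec:formal} treats formal solutions at an arbitrary point. Sections~\ref{sec:integral} and~\ref{sec:stokes} contain the resummation and the Stokes matrices at algebraic points, and Section~\ref{sec:beyond} the converse theorems. Two analytic lemmas are proved in the appendices.

\section{The 2D Toda Dubrovin--Frobenius manifold}\label{sec:manifold}

In this section we fix the notation and state the results of~\cite{CDM11, CM15, CH22} that will be used.

\subsection{The manifold $M_0$}
Write $D_0=\{|z|\leq1\}$ and $D_\infty=\{|z|\geq 1\}\cup\{\infty\}$, and let $\cH(K)$ be the space of functions holomorphic near a compact set $K$, with its inductive limit topology. Let $M$ be the affine space of pairs $\hla=(\lambda,\bla)\in z\cH(D_\infty)\oplus z^{-1}\cH(D_0)$ with $\lambda=z+O(1)$ at infinity. Put
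\[
w=\lambda+\bla,\qquad \sigma(z)=\lambda'(z)/w'(z),\qquad \lambda_\sigma=\sigma w-\lambda\quad(\sigma\in\C).
\]
The open subset $M_0\subset M$ is defined by the following conditions.
\begin{enumerate}[label=(T\arabic*)]
\item The residue $e^u$ of $\bla$ at $0$ is nonzero.
\item $w'\neq0$ on $S^1$.
\item $w(S^1)$ is a positively oriented simple curve around $0$.
\item $\sigma'\neq0$ on $S^1$.
\item The curve $\Sigma=\sigma(S^1)$ avoids $0$ and $1$.
\end{enumerate}
We call $\hla\in M_0$ \emph{algebraic} if $\lambda$ and $\bla$ are algebraic over $\C(z)$. Truncation of Laurent series shows that such points are dense.

A tangent vector is a pair $\hX=(X,\bar X)\in T_\hla M=\cH(D_\infty)\oplus z^{-1}\cH(D_0)$. It can also be written as a triple $(W,X_v,X_u)\in\cH(S^1)\oplus\C^2$, where
\[
W=X+\bar X,\qquad \bar X=W_{\geq1}+X_v+e^uX_uz^{-1}.
\]
Here $(\ )_{\geq1}$ is the part of a Laurent series of positive degree, and $(\ )_0$ will denote the constant term. The unit vector is the pair $e=(-1,1)$. The cotangent space $T^*_\hla M$ is the algebraic dual of $T_\hla M$. For a given $\sigma$ we set
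\[
\langle d\lambda_\sigma,\hX\rangle=\sigma\bar X+(\sigma-1)X,\qquad \omega_\hX=\langle d\lambda_\sigma,\hX\rangle\frac{dz}{z}.
\]

\subsection{The operators $\cU$ and $\cV$}
Let $\cU$ be the multiplication by the Euler field and $\cV$ the grading operator. Let $\hX^\sharp$ be the triple $(wW/(zw'),0,-X_u)$, and put
\[
g_\hX=\langle d\lambda_\sigma,\hX^\sharp\rangle+X_v-\Big(W-\frac{wW}{zw'}\Big)_0 .
\]
The key lemma~\cite[Lemma 3.7]{CH22} and the formula for $\cV$ in~\cite[\S2.6]{CH22} state that, for all $\sigma$,
\begin{equation}\label{eq:UV}
\langle d\lambda_\sigma,\cU\hX\rangle=\lambda_\sigma\langle d\lambda_\sigma,\hX\rangle-z\lambda_\sigma'g_\hX,\qquad
\langle d\lambda_\sigma,\cV\hX\rangle=-\tfrac12\langle d\lambda_\sigma,\hX\rangle+zg_\hX' .
\end{equation}
The cases $\sigma=0,1$ determine both operators.

\subsection{Canonical coordinates}
Since $\lambda_\sigma'=(\sigma-\sigma(z))w'$, each $p$ on or near $S^1$ is a nondegenerate critical point of $\lambda_{\sigma(p)}$. Its critical value is denoted by $u_p$, and
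\[
\partial_pu_p=\sigma'(p)w(p)\neq0 .
\]
The $u_p$ with $p\in S^1$ are the continuous canonical coordinates. The discrete ones are the values of $-\lambda$ at its critical points $z_i\in D_\infty$ and of $\bla$ at its critical points $\bar z_j\in D_0$. They correspond to $\sigma=0$ and $\sigma=1$.

The functional $du_p:\hX\mapsto\langle d\lambda_{\sigma(p)},\hX\rangle(p)$ is an eigenvector of the transpose $\cU^*$ with eigenvalue $u_p$, and $\langle du_p,e\rangle=1$. We call $u_p$ \emph{simple} if $du_p$ spans the eigenspace. By~\cite[Proposition 3.3 and Lemma 3.10]{CH22}, if the $z_i$, $\bar z_j$ are nondegenerate, then the eigenvalues of $\cU^*$ are the canonical coordinates, and $u_p$ is simple when it differs from all the others.

\subsection{Dubrovin equation and weak solutions}
The Dubrovin equation for a functional $\xi(\zeta)$ is
\begin{equation}\label{eq:dub}
\partial_\zeta\langle\xi,\hX\rangle=\langle\xi,(\cU-\zeta^{-1}\cV)\hX\rangle .
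\end{equation}
All our solutions come from the following consequence of~\eqref{eq:UV}:
\begin{equation}\label{eq:exact}
\partial_\zeta\big(\zeta^{1/2}e^{\zeta\lambda_\sigma}\omega_\hX\big)-\zeta^{1/2}e^{\zeta\lambda_\sigma}\omega_{(\cU-\zeta^{-1}\cV)\hX}=\zeta^{-1/2}\,d\big(e^{\zeta\lambda_\sigma}g_\hX\big).
\end{equation}

A \emph{test vector} is a tangent vector whose components are Laurent polynomials, and a \emph{weak functional} is a linear form on the space $\Tt$ of test vectors. The forms $\omega_\hX$ with $\hX\in\Tt$, which we call \emph{test forms}, are the linear combinations of the $z^{m-1}dz$ with
\begin{equation}\label{eq:testforms}
m\in\Z\ \text{ if }\sigma\neq0,1,\qquad m\leq0\ \text{ if }\sigma=0,\qquad m\geq-1\ \text{ if }\sigma=1 .
\end{equation}
A \emph{weak solution} is the restriction to $\Tt$ of a solution of~\eqref{eq:dub} on a subspace of $T_\hla M$ that contains $\Tt$ and is invariant under $\cU$ and $\cV$. On the locus~\eqref{eq:special} the space $\Tt$ is itself invariant, and this is the definition of~\cite{CH22}.

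\section{Formal solutions}\label{sec:formal}

In this section $\hla$ is an arbitrary point of $M_0$.

\subsection{Borel transform}
For $\varphi=e^{\zeta b}\sum_{k\geq0}a_k\zeta^{-k}$ we use the Borel transform
\[
\cB\varphi(\chi)=\sum_{k\geq0}\frac{a_k\,\chi^{k+1/2}}{\Gamma(k+3/2)} .
\]
We say that $\varphi$ is \emph{summable in the direction $\phi$} if $\cB\varphi$ converges and continues analytically along $e^{\ii\phi}\R_{>0}$ with at most exponential growth. Its sum is then $\zeta^{3/2}e^{\zeta b}\int_0^{e^{\ii\phi}\infty}e^{-\zeta\chi}\cB\varphi\,d\chi$. A formal solution is summable if its value on each test vector is.

The transform $\widehat\varphi=\sum a_k\chi^k/k!$ used in~\cite{CH22} satisfies $\cB\varphi=J\widehat\varphi$ and $\widehat\varphi=\partial_\chi J\cB\varphi$, where
\begin{equation}\label{eq:abel}
Jf(\chi)=\frac1{\sqrt\pi}\int_0^\chi\frac{f(y)\,dy}{\sqrt{\chi-y}} .
\end{equation}
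The two transforms therefore give the same summable series and the same sums.

\subsection{Formal integral solutions}
Let $q$ be a nondegenerate critical point of $\lambda_\sigma$ with value $b$. Choose a coordinate $\tau$ at $q$ with $\lambda_\sigma=b-\tau^2$, write $\omega_\hX=\sum c_n\tau^nd\tau$, and define
\begin{equation}\label{eq:dyformal}
\langle dy_q^\fo,\hX\rangle=\frac{e^{\zeta b}}{2\pi\ii}\sum_{k\geq0}\Gamma(k+\tfrac12)\,c_{2k}\,\zeta^{-k}.
\end{equation}
The sign depends on that of $\tau$. This series is the termwise Gaussian integral of $\zeta^{1/2}e^{\zeta\lambda_\sigma}\omega_\hX/2\pi\ii$, so for $q=p,z_i,\bar z_j$ it solves~\eqref{eq:dub} formally, by~\eqref{eq:exact}. These are the formal solutions of~\cite[Proposition 6.4]{CH22}. The leading coefficient of $dy_p^\fo$ is a nonzero multiple of $du_p$.

Let $z_\pm(\chi)$ be the values of $z$ at $\tau=\pm\sqrt\chi$, so that $\lambda_\sigma(z_\pm(\chi))=b-\chi$. Termwise integration gives the well-known formula (cf.~\cite{Pha83, FF24})
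\begin{equation}\label{eq:borel}
\cB\langle dy_q^\fo,\hX\rangle=\frac1{2\pi\ii}\int_{z_-(\chi)}^{z_+(\chi)}\omega_\hX .
\end{equation}

\subsection{The general formal solution}
Fix $p\in S^1$. Let $p(y)$ be the holomorphic germ with $p(0)=p$ and $u_{p(y)}=u_p-y$. For each $\hX$, the coefficients of $\langle dy^\fo_{p(y)},\hX\rangle$ are holomorphic germs in $y$. For $\psi\in\C[[y]]$ we can therefore define
\begin{equation}\label{eq:general}
\xi_\psi=dy_p^\fo+\int_0^\infty\psi(y)\,dy^\fo_{p(y)}\;dy
\end{equation}
by expanding these coefficients in $y$ and using $\int_0^\infty y^ne^{-\zeta y}dy=n!\,\zeta^{-n-1}$.

\begin{proposition}\label{prop:general}
Let $u_p$ be simple. Every formal solution $e^{\zeta u_p}\sum_{k\geq0}r_k\zeta^{-k}$, $r_k\in T^*_\hla M$, with the same leading term as $dy_p^\fo$ equals $\xi_\psi$ for a unique $\psi$. Among them, only $dy_p^\fo$ annihilates the constant pair $(\sigma(p),1-\sigma(p))$.
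\end{proposition}

\begin{proof}
The formal integration commutes with $\partial_\zeta$, so $\xi_\psi$ is a formal solution. For $\psi=y^n$, the value on $e$ of the integral in~\eqref{eq:general} starts with a nonzero multiple of $e^{\zeta u_p}\zeta^{-n-1}$. Given $\xi$, there is thus a unique $\psi$ with $\langle\xi-\xi_\psi,e\rangle=0$. A first nonzero coefficient of $\xi-\xi_\psi$ would be an eigenvector of $\cU^*$ for $u_p$ that vanishes on $e$. There is none, so $\xi=\xi_\psi$.

The value of $d\lambda_\sigma$ on the given constant pair is $\sigma-\sigma(p)$. Hence the value of $\xi_\psi$ on it is
\[
\int_0^\infty\psi(y)\big(\sigma(p(y))-\sigma(p)\big)\langle dy_{p(y)}^\fo,e\rangle\,dy .
\]
By (T4) this vanishes only for $\psi=0$.
\end{proof}

Let $z_\pm(y,\chi)$ be the two solutions near $p$ of $\lambda_{\sigma(p(y))}(z)=u_p-\chi$, and put
\[
\Delta_m(y,\chi)=\frac{z_+(y,\chi)^m-z_-(y,\chi)^m}{m}.
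\]
For the pair $\hX=(0,z^m)$, $m\geq1$, formula~\eqref{eq:borel} and the Beta integral give the identity of formal series
\begin{equation}\label{eq:borelgeneral}
\frac{2\pi\ii}{\sigma(p)}\,\cB\langle\xi_\psi,\hX\rangle=\Delta_m(0,\chi)+\int_0^\chi\tilde\psi(y)\Delta_m(y,\chi)\,dy,
\end{equation}
where $\tilde\psi(y)=\psi(y)\sigma(p(y))/\sigma(p)$ does not depend on $m$.

\subsection{Resurgent structure}
The Borel transforms determine each of $z_+$ and $z_-$ separately.

\begin{lemma}\label{lem:cont}
Let $q$ be a point of $S^1$ or a nondegenerate $z_i$ or $\bar z_j$. If $\cB\langle dy_q^\fo,\hX\rangle$ continues analytically along a path for all $\hX\in\Tt$, then $z_\pm$ continue meromorphically along it. If $q\in S^1$, their continuations have neither zeros nor poles.
\end{lemma}

\begin{proof}
Let $\sigma\neq0$. By~\eqref{eq:testforms} and~\eqref{eq:borel}, the functions $F_m=z_+^m-z_-^m$ continue for $m\geq1$, and $z_\pm=\frac12(F_2/F_1\pm F_1)$. For $\sigma=0$, replace $z$ by $1/z$. If $q\in S^1$, then $F_m$ continues for all $m\in\Z$. The identity $z_\pm^mF_1=F_{m+1}-z_\mp F_m$ bounds the order of $z_\pm^m$ at any point from below, uniformly in $m\in\Z$. Hence the order of $z_\pm$ is zero.
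\end{proof}

\begin{remark}\label{rem:anypoint}
Suppose that $q\in S^1$ and that the path ends at a point $\chi_1$ where all the Borel transforms are holomorphic in $\tau=\sqrt{\chi-\chi_1}$. By the same proof, $z_\pm$ are holomorphic and nonzero in $\tau$. The variation of~\eqref{eq:borel} around $\chi_1$ is then
\[
\frac1{2\pi\ii}\int_{z_+(-\tau)}^{z_+(\tau)}\omega_\hX-\frac1{2\pi\ii}\int_{z_-(-\tau)}^{z_-(\tau)}\omega_\hX .
\]
Each term is zero or is the transform~\eqref{eq:borel} at a critical point of the analytic continuation of the same $\lambda_\sigma$. So at any point of $M_0$ such singularities have multipliers $0,\pm1,\pm2$ and never mix different values of $\sigma$.
\end{remark}

\section{Integral solutions at algebraic points}\label{sec:integral}

In this section and the next one, $\hla$ is an algebraic point. We integrate~\eqref{eq:exact} along paths that leave the unit circle. This requires an invariant space of tangent vectors that can be continued along such paths.

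\subsection{An invariant subspace}
Let $B\subset\PP$ be the finite set consisting of $0$, $\infty$, and the poles and branch points of all branches of $\lambda$, $\bla$ and $1/w'$. Let $\cN\subset\cH(S^1)$ consist of the functions that continue along every path in $\PP\setminus B$ and have moderate growth. The latter means that, in any sector of finite opening at a point of $B$, each branch is bounded by a power of the distance to that point. Put
\[
\Tm=\{(X,\bar X)\in T_\hla M\mid X,\bar X\in\cN\}\supset\Tt .
\]

\begin{lemma}\label{lem:invariant}
The space $\Tm$ is invariant under $\cU$ and $\cV$, and $g_\hX\in\cN$ for $\hX\in\Tm$.
\end{lemma}

\begin{proof}
The space $\cN$ is a differential algebra containing $z^{\pm1}$, $\lambda$, $\bla$ and $1/w'$. By~\eqref{eq:UV}, it suffices to show that $f\in\cN$ implies $f_+:=f_{\geq1}\in\cN$. We use the standard continuation of a Cauchy integral across its contour, cf.~\cite{PRY04}.

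Choose open discs $U_0\supset D_0$ and $U_\infty\supset D_\infty$ on which $f_+$ and $f_-=f-f_+$, respectively, are holomorphic. Let $\mathcal L$ be the sheaf on $\PP\setminus B$ of integer linear combinations of branches of $f$. The set of germs $f_++\mathcal L$ is closed under continuation in $U_0\setminus B$, and $-f_-+\mathcal L$ is closed under continuation in $U_\infty\setminus B$. The two sets agree on the overlap. Hence $f_+$ continues along every path, and each of its branches has one of these two forms. Such branches have moderate growth.
\end{proof}

\subsection{Integral solutions and their asymptotics}\label{sec:hankel}
Fix $\sigma\in\Sigma\cup\{0,1\}$. Let $C_\sigma$ be the compact Riemann surface with function field $\C(z,\lambda_\sigma)$, and let $d$ be the degree of
\[
x=\lambda_\sigma:C_\sigma\to\PP .
\]
Let $b_1,\dots,b_r\in\C$ be the distinct finite values that $\lambda_\sigma$ takes at its critical points and at the points of $z^{-1}(B)$. They include all the canonical coordinates that belong to $\sigma$.

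We call $\theta\in\R$ \emph{admissible} if the numbers $\Re(e^{\ii\theta}b_j)$ are distinct. This excludes finitely many directions. We fix such a $\theta$, and use the words left, right, up and down with respect to the coordinate $e^{\ii\theta}x$. Number the $b_j$ from left to right. For small $\epsilon>0$ put
\[
\Pi^\epsilon_\rt=\{\theta-\pi-\epsilon<\arg\zeta<\theta+\epsilon\},\qquad
\Pi^\epsilon_\lt=\{\theta-\epsilon<\arg\zeta<\theta+\pi+\epsilon\}.
\]
These ranges of $\arg\zeta$ fix the branches of the powers of $\zeta$. In $\C^*$ the two sectors overlap in $\Pi^\epsilon_+\ni e^{\ii\theta}$ and $\Pi^\epsilon_-\ni-e^{\ii\theta}$.

Cut the $x$-plane downwards from each $b_j$. Over the cut plane $C_\sigma$ has $d$ sheets, on which $z$ is given by pairwise distinct functions $Z_1(x),\dots,Z_d(x)$. For $\alpha=\sum\alpha_a\mathbf e_a\in\C^d$ and $\hX\in\Tt$ put
\[
\omega^\alpha_\hX=\sum_a\alpha_a\,Z_a^*\omega_\hX .
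\]
Continuation across the $j$-th cut from right to left permutes the sheets. It turns $\omega_\hX^\alpha$ into $\omega_\hX^{\mu_j\alpha}$ for a permutation matrix $\mu_j$.

Let $H_j^\rt$ be the counterclockwise Hankel contour around the $j$-th cut. Let $H_j^\lt$ be obtained by rotating it clockwise by $\pi$ about $b_j$. Thus $H_j^\lt$ comes down on the left of $b_j$, crosses the cut, and goes up on the right. On it we use the form $\omega_\hX^{\mu_j\alpha}$ before the crossing and $\omega_\hX^\alpha$ after it. Define
\begin{equation}\label{eq:Y}
\langle Y_{j,\alpha}^{\rt/\lt}(\zeta),\hX\rangle=\frac{\zeta^{1/2}}{2\pi\ii}\int_{H_j^{\rt/\lt}}e^{\zeta x}\,\omega^\alpha_\hX .
\end{equation}
The integrals converge in the half-planes $\Pi^0_{\rt/\lt}$, and are continued in $\zeta$ by bending the ends of the contours. Write the Puiseux expansion $\omega^\alpha_\hX=\sum_\nu c_\nu(x-b_j)^\nu dx$, with $\theta+\arg(x-b_j)\in(-\frac\pi2,\frac{3\pi}2)$, and set
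\begin{equation}\label{eq:Yformal}
\langle Y^\fo_{j,\alpha},\hX\rangle=e^{\zeta b_j}\sum_\nu\frac{c_\nu}{\Gamma(-\nu)}\,\zeta^{-\nu-1/2}.
\end{equation}
Finally, let $N_j\subset\C^d$ consist of the $\alpha$ for which all the forms $\omega_\hX^\alpha$ are holomorphic at $b_j$. Let $\pr_j:\C^d\to\Phi_j=\C^d/N_j$ be the projection, and put $\Phi=\bigoplus_j\Phi_j$.

\begin{proposition}\label{prop:Y}
The functionals $Y_{j,\alpha}^{\rt/\lt}$ are weak solutions: they extend to solutions of~\eqref{eq:dub} on $\Tm$. They are asymptotic to $Y_{j,\alpha}^\fo$ in $\Pi^\epsilon_{\rt/\lt}$. They depend only on $\pr_j\alpha$, and define injective linear maps $Y_\rt$, $Y_\lt$ from $\Phi$ to weak solutions.
\end{proposition}

\begin{proof}
For $\alpha=\mathbf e_a$ the contour lifts to a path in $C_\sigma\setminus z^{-1}(B)$, whose ends approach poles of $\lambda_\sigma$ inside sectors. Join this path to the original germ of $\lambda_\sigma$ on $S^1$. By Lemma~\ref{lem:invariant}, for $\hX\in\Tm$ all terms of~\eqref{eq:exact} continue along the path, and the factors multiplying $e^{\zeta x}$ grow at most polynomially in $x$. Integration of~\eqref{eq:exact} gives~\eqref{eq:dub}.

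The vertical line through $b_j$ contains no other $b_k$, so both contours can be rotated slightly about $b_j$. Watson's lemma for loop integrals and Hankel's formula for $1/\Gamma$ give the expansion~\eqref{eq:Yformal} in the stated sectors.

If $\alpha\in N_j$, the integrals vanish by Cauchy's theorem. If $\alpha\notin N_j$, then for some $\hX$ there is $\nu\notin\Z_{\geq0}$ with $c_\nu\neq0$, so $Y^\fo_{j,\alpha}\neq0$. Along $\arg\zeta=\theta$ the exponentials $e^{\zeta b_j}$ have distinct growth rates, and injectivity follows.
\end{proof}

\subsection{Borel resummation}
Let $q$ be a nondegenerate critical point with value $b_j$. Suppose that the ray $b_j-e^{\ii\phi}\R_{>0}$ contains no $b_k$. Its two lifts issuing from $q$ form the \emph{thimble} $\gamma_q$, which we orient from $z_-$ to $z_+$.

\begin{proposition}\label{prop:sum}
Let $q$ be a point of $S^1$ or a nondegenerate $z_i$ or $\bar z_j$. For all $\hX\in\Tm$, the series $\langle dy_q^\fo,\hX\rangle$ is summable in every such direction $\phi$. Its sum
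\begin{equation}\label{eq:ds}
\langle ds_q(\zeta),\hX\rangle=\frac{\zeta^{1/2}}{2\pi\ii}\int_{\gamma_q}e^{\zeta\lambda_\sigma}\omega_\hX
\end{equation}
solves~\eqref{eq:dub} on $\Tm$. If $a$ is one of the two sheets meeting at $q$, then $Y^\fo_{j,\mathbf e_a}=dy_q^\fo$ for a suitable sign of $\tau$, and $Y^{\rt/\lt}_{j,\mathbf e_a}$ are its sums in the directions $\pm\frac\pi2-\theta$.
\end{proposition}

\begin{proof}
The algebraic functions $z_\pm(\chi)$ are regular and avoid $B$ along the ray. Hence~\eqref{eq:borel} continues along it with polynomial growth. An integration by parts in the Laplace integral gives~\eqref{eq:ds}, which is a solution by~\eqref{eq:exact}. When the Hankel contours are shrunk to their rays, their lifts become the thimbles in the two stated directions. The signs agree because the two integrals have the same expansion.
\end{proof}

On test vectors the same argument applies to every nondegenerate critical point $q\in C_\sigma$ at which the test forms are regular. Degenerate critical points, including degenerate $z_i$ and $\bar z_j$, are covered by Proposition~\ref{prop:Y}.

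\subsection{Completeness}
The next statement extends~\cite[Proposition 7.9]{CH22}. An arbitrarily short arc of values of $p$ suffices.

\begin{proposition}\label{prop:complete}
For all but finitely many $p_0\in S^1$ the following holds. Let $\theta$ be admissible for $\sigma(p_0)$, let $ds_p$ be the sums in one of the directions $\pm\frac\pi2-\theta$, and fix any $\zeta$ on the universal covering of $\C^*$. If $\hX\in\Tt$ and $\langle ds_p(\zeta),\hX\rangle=0$ for all $p\in S^1$ near $p_0$, then $\hX=0$.
\end{proposition}

\begin{proof}
We lift the thimbles to the compact Riemann surface $C$ of $\C(z,\lambda,\bla)$, which is unramified over $C_\sigma$ outside $z^{-1}(B)$. Put $\sigma_0=\sigma(p_0)$. After excluding finitely many $p_0$, we may assume that for $\sigma$ near $\sigma_0$ the polar divisor of $\lambda_\sigma$ on $C$ is constant and the $b_j$ are distinct holomorphic functions of $\sigma$. Then $w=O(\lambda_{\sigma_0})$ at the poles, and $\gamma_p$ moves continuously, its ends approaching fixed poles in continuously varying directions. By Cauchy's theorem we may use $\gamma=\gamma_{p_0}$ in~\eqref{eq:ds} for all $p$ near $p_0$, with its ends bent to suit $\zeta$.

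Put $F=W/(zw')$. Then $\omega_\hX=F\,d\lambda_\sigma+F\,d\lambda-X\,dz/z$, and an integration by parts gives
\[
\int_\gamma e^{\zeta\lambda_\sigma}\omega_\hX=\int_\gamma e^{\zeta\lambda_\sigma}g\,dw,\qquad g=\frac1{w'}\Big(\lambda'F-\frac{F'}\zeta-\frac Xz\Big).
\]
The function $g$ is meromorphic on $C$ and independent of $\sigma$. The integral is holomorphic in $\sigma$ near $\sigma_0$ and vanishes on an arc. Differentiating it, we find $\int_\gamma e^{\zeta\lambda_{\sigma_0}}w^kg\,dw=0$ for all $k\geq0$. Along $\gamma$ the functions $w$ and $g$ are regular and $dw\neq0$, by (T2) and the choice of $B$. Lemma~\ref{lem:moments} gives $g=0$. Since $X+\bar X=zw'F$, this can be written in either of the forms
\[
F'-\zeta\lambda'F=-\zeta X/z,\qquad F'+\zeta\bla'F=\zeta\bar X/z .
\]
The first equation continues $F$ holomorphically to $1\leq|z|<\infty$, and the second to $0<|z|\leq1$. Being algebraic, $F$ is a Laurent polynomial. Comparing leading terms, the first equation gives $F=O(1/z)$ at $\infty$, and the second, with (T1), gives $F=O(1)$ at $0$. Thus $F=0$ and $X=\bar X=0$.
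\end{proof}

\section{Stokes matrices}\label{sec:stokes}

We now compare $Y_\rt$ and $Y_\lt$, first in general and then for nondegenerate critical points.

\subsection{The general formula}
Note that $\mu_j$ is the identity on $N_j$. Indeed, for $\alpha\in N_j$ and $\alpha'=\alpha-\mu_j\alpha$ we have $\sum_a\alpha'_aZ_a^{m-1}Z_a'=0$ for $d$ consecutive values of $m$, so $\alpha'=0$ by the Vandermonde determinant. We therefore have maps $\mu_j:\Phi_j\to\Phi_j$ and $1-\mu_j:\Phi_j\to\C^d$.

\begin{theorem}\label{thm:stokes}
Let $\hla\in M_0$ be any algebraic point, let $\sigma\in\Sigma\cup\{0,1\}$, and let $\theta$ be admissible. Then
\[
Y_\lt(\zeta)=Y_\rt(\zeta)\,S_\pm,\qquad\zeta\in\Pi^\epsilon_\pm,
\]
for unique endomorphisms $S_\pm$ of $\Phi$. Their components $\Phi_j\to\Phi_k$ are
\begin{equation}\label{eq:S}
(S_+)_{kj}=\begin{cases}\pr_k(1-\mu_j),&k<j,\\1,&k=j,\\0,&k>j,\end{cases}\qquad
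(S_-)_{kj}=\begin{cases}0,&k<j,\\-\mu_j,&k=j,\\ \pr_k(1-\mu_j),&k>j.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Uniqueness follows from Proposition~\ref{prop:Y}. It is enough to prove each identity on an open subsector.

Let $\arg\zeta$ be slightly smaller than $\theta$. Then $e^{\zeta x}$ decays in all directions between left and down. To continue $Y^\lt_{j,\alpha}$ to such $\zeta$, we bend both ends of $H_j^\lt$ to the left, above $b_1,\dots,b_{j-1}$. Now pull the point where the contour crosses the $j$-th cut down to infinity. The outgoing half carries $\omega^\alpha_\hX$ and passes from right to left above $b_j,\dots,b_1$, so it decomposes as $\sum_{k\leq j}H_k^\rt$. The incoming half carries $\omega_\hX^{\mu_j\alpha}$ and decomposes as $-\sum_{k<j}H_k^\rt$. Hence
\[
Y^\lt_{j,\alpha}=Y^\rt_{j,\alpha}+\sum_{k<j}Y^\rt_{k,\alpha-\mu_j\alpha}\qquad\text{on }\Pi_+^\epsilon .
\]

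If $\arg\zeta$ is slightly larger than $\theta+\pi$, we bend the ends to the right instead. The incoming half becomes $\sum_{k\geq j}H_k^\rt$, and the outgoing half $-\sum_{k>j}H_k^\rt$. On $\Pi^\epsilon_-$ the two branches of $\zeta^{1/2}$ differ by a sign, so
\[
Y^\lt_{j,\alpha}=-Y^\rt_{j,\mu_j\alpha}+\sum_{k>j}Y^\rt_{k,\alpha-\mu_j\alpha}\qquad\text{on }\Pi_-^\epsilon .\qedhere
\]
\end{proof}

\begin{remark}
The pairs $(\sigma,e^{\ii\theta})\in\Sigma\times S^1$ that are not admissible form a semialgebraic set with finite fibres over $\Sigma$, hence of dimension at most one. Thus, with finitely many exceptions, a direction $\theta$ is admissible for all but finitely many $\sigma$. The Stokes operators of the whole family are then block diagonal, with blocks~\eqref{eq:S}. Two exceptional values of $p$ already occur in~\cite[Theorem 7.11]{CH22}.
\end{remark}

\subsection{Nondegenerate critical points}
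Call $\sigma$ \emph{regular} if, outside the poles of $\lambda_\sigma$ on $C_\sigma$, all critical points are nondegenerate and all test forms are holomorphic. To a critical point $q$ over $b_j$ that joins the sheets $a$ and $a'$ we attach the solutions $Y^{\rt/\lt}_{j,\mathbf e_a}$, which are the Borel sums of $dy_q^\fo$, and the root
\[
\delta_q=\mathbf e_a-\mathbf e_{a'}\in\Z^d .
\]
Order the critical points by increasing $j$, breaking ties arbitrarily.

\begin{corollary}\label{cor:morse}
For regular $\sigma$, in the basis of $\Phi$ labelled by the critical points,
\[
(S_+)_{q'q}=\begin{cases}\delta_{q'}\cdot\delta_q,&q'<q,\\1,&q'=q,\\0,&q'>q,\end{cases}\qquad S_-=S_+^T .
\]
In particular, all entries lie in $\{0,\pm1,\pm2\}$, and $S_++S_-$ has rank $d-1$. No nonempty proper subset of the basis spans a subspace invariant under both $S_+$ and $S_-$.
\end{corollary}

\begin{proof}
The matrix $\mu_j$ is the product of the reflections in the mutually orthogonal roots $\delta_q$ with $q$ over $b_j$, and $N_j$ is its fixed space. So the classes $[q]=\pr_j\mathbf e_a$ form a basis of $\Phi_j$, and $\pr_j\alpha=\sum_q(\alpha\cdot\delta_q)[q]$. Moreover $(1-\mu_j)\mathbf e_a=\delta_q$, and $-\mu_j=1$ on $\Phi_j$. Substitution in~\eqref{eq:S} gives the matrices.

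The graph whose vertices are the sheets and whose edges are the critical points is connected, because $C_\sigma$ is. Hence the $\delta_q$ span a space of dimension $d-1$. The last assertion follows since $\delta_q\cdot\delta_{q'}\neq0$ whenever the two edges meet.
\end{proof}

\subsection{Laurent polynomial points}
On the locus~\eqref{eq:special} we have $\lambda_\sigma=(\sigma-1)z+v+e^u/z$. For $\sigma=\sigma(p)$ the degree is $2$ and the critical points are $\pm p$. Taking $\delta_{-p}=-\delta_p$, we recover the block
\[
S_+=\begin{pmatrix}1&-2\\0&1\end{pmatrix}
\]
of~\cite{CH22}. The result now also holds for $|e^u|>1$. In that case the two discrete canonical coordinates form one more block of the same form, for $\sigma=0$.

More generally, let $\lambda$ and $\bla$ be Laurent polynomials with no common critical point in $\C^*$. Suppose that $\bla$ has a pole of order $k\geq1$ at $\infty$ and $\lambda$ has a pole of order $l\geq1$ at $0$. For all but finitely many $\sigma$, the function $\lambda_\sigma$ has poles of orders $k$ and $l$, and $\sigma$ is not a critical value of $\sigma(z)$. Such $\sigma$ are regular, and the block has size $k+l$. The points of this kind with $k+l$ larger than any given number are dense. Therefore \emph{the size of the blocks is unbounded in every open subset of $M_0$}.

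\begin{remark}
The critical points off the unit circle cannot be discarded, by the last assertion of Corollary~\ref{cor:morse}. Their values need not be eigenvalues of $\cU^*$. For example, add $cz^k$, $k\geq2$, to $\bla$ in~\eqref{eq:special}. As $c\to0$, the canonical coordinates stay bounded, while $k-1$ critical values of $\lambda_\sigma$ tend to infinity.
\end{remark}

\begin{remark}
Isomonodromy survives in a restricted form. The matrices of Corollary~\ref{cor:morse} depend only on the roots $\delta_q$. They are thus constant along deformations with fixed $k$ and $l$ in which the $k+l$ critical values stay distinct and $\theta$ stays admissible.
\end{remark}

\section{Resurgence beyond algebraic points}\label{sec:beyond}

In this section we show that the algebraicity assumption cannot be removed.

\subsection{Points of finite type}
We say that $dy_p^\fo$ is \emph{of finite type} if there is a finite set $\mathsf S\subset\C$ such that:
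\begin{enumerate}[label=(F\arabic*)]
\item for all $\hX\in\Tt$, the function $\cB\langle dy_p^\fo,\hX\rangle$ continues along every path in $\C\setminus\mathsf S$;
\item the branches at a base point of the family $(\cB\langle dy_p^\fo,\hX\rangle)_{\hX\in\Tt}$, all of whose members are continued along the same loop, span a finite-dimensional space.
\end{enumerate}
This is the Borel plane form of the requirement that $dy_p^\fo$ belong to a Stokes block of finite size. In finite dimension it always holds, since the Borel transforms solve a Fuchsian system.

\begin{theorem}\label{thm:converse}
For $\hla\in M_0$ the following are equivalent:
\begin{enumerate}
\item $\hla$ is algebraic;
\item $dy_p^\fo$ is of finite type for all $p\in S^1$;
\item $dy_p^\fo$ is of finite type for uncountably many $p\in S^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
At an algebraic point $z_\pm(\chi)$ are algebraic. Every branch of~\eqref{eq:borel} is a combination of the $d$ families $\int_1^{Z_a}\omega_\hX$ and of $\oint_{S^1}\omega_\hX$. So (1) implies (2), which implies (3). Assume (3).

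Let $\cR_\sigma$ be the Riemann surface of the complete analytic continuation of $\lambda_\sigma(z)$, including poles and algebraic branch points. It is also the Riemann surface of the inverse function. Let $\cR$ be the corresponding surface for the pair $(\lambda,\bla)$, and let $\pi_\sigma:\cR\to\cR_\sigma$ be the natural map.

\emph{Step 1. If $dy_p^\fo$ is of finite type and $\sigma=\sigma(p)$, then $\cR_\sigma=\bar\cR_\sigma\setminus E_\sigma$, where $\bar\cR_\sigma$ is a compact Riemann surface on which $\lambda_\sigma$ is meromorphic and $E_\sigma$ is finite. Moreover, $z$ has finitely many poles on $\cR_\sigma$.}

By Lemma~\ref{lem:cont}, $z_\pm$ continue holomorphically along all paths in $\C\setminus\mathsf S$, and they remain distinct germs. The sequences $(f^m)_{m\geq1}$ attached to distinct nonzero germs $f$ are linearly independent. Applied to $(z_+^m-z_-^m)_{m\geq1}$, condition (F2) therefore shows that $z_+$ has finitely many branches. Its germs form a finite unramified covering of $\C\setminus\mathsf S$. Let $\bar\cR_\sigma$ be the compactification of this covering. The function $\lambda_\sigma=u_p-\chi$ is meromorphic on it, and $z$ is holomorphic outside the finitely many added points. We take for $E_\sigma$ the set of essential singularities of $z$.

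\emph{Step 2. The functions $\lambda$ and $\bla$ are algebraically dependent.}

By the Poincar\'e--Volterra theorem, $(\lambda,\bla)$ has countably many regular germs over the points $z\in\mathbb Q+\ii\mathbb Q$. Two distinct germs at one point give the same germ of $\lambda_\sigma$ for at most one $\sigma$. If the open map $\pi_\sigma$ is not injective, it identifies two of these germs. So $\pi_\sigma$ is injective for all but countably many $\sigma$. Since $p\mapsto\sigma(p)$ is finite-to-one, we can choose $\sigma_1\neq\sigma_2$ for which $\pi_{\sigma_i}$ is injective and Step 1 applies. We write $\cR_i$, $E_i$, $\pi_i$ for the corresponding objects.

The functions $\lambda_{\sigma_1}$, $\lambda_{\sigma_2}$ determine $\lambda$, $\bla$ linearly. Hence $\cR$ is a component of the normalization of the closed analytic curve $\{z(y_1)=z(y_2)\}\subset\cR_1\times\cR_2$, and $(\pi_1,\pi_2)$ is proper. Choose a nonconstant meromorphic function $f$ on $\bar\cR_2$ that vanishes on $E_2$. Define $\tilde f$ on $\cR_1$ as $f\circ\pi_2\circ\pi_1^{-1}$ on $\pi_1(\cR)$ and as $0$ elsewhere.

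Suppose that $\pi_1(y_n)$ converges to a point of $\cR_1\setminus\pi_1(\cR)$. By properness, $\pi_2(y_n)$ accumulates only on $E_2$, so $f(\pi_2(y_n))\to0$. Thus $\tilde f$ is continuous near the complement of $\pi_1(\cR)$. Rad\'o's theorem states that a continuous function which is holomorphic outside its zero set is holomorphic. It shows that $\tilde f$ is meromorphic on $\cR_1$. As $\pi_2$ is injective, $\tilde f$ takes each nonzero value finitely often. By Picard's theorem it is meromorphic on $\bar\cR_1$.

Two meromorphic functions on a compact Riemann surface are algebraically dependent. So both $\lambda_{\sigma_1}$ and $\lambda_{\sigma_2}$ are algebraic over the field generated by the nonconstant function $f\circ\pi_2=\tilde f\circ\pi_1$ on $\cR$. This proves the claim.

\emph{Step 3. The surfaces $\cR_1$ and $\cR_2$ are compact.}

Choose open discs $U_\infty\supset D_\infty$ and $U_0\supset D_0$ on which the original functions $\lambda$ and $\bla$, respectively, are meromorphic. In this step $\lambda(z)$ and $\bla(z)$ denote these single-valued functions. Call a point $y\in\cR_1$ over $U_\infty$ \emph{good} if the germ of $\lambda_{\sigma_1}$ at $y$ is algebraic over $\C(\lambda(z))$. Over $U_0$, use $\C(\bla(z))$ instead. By Step 2 the two definitions agree over $U_0\cap U_\infty$, and the original germs on $S^1$ are good. By the identity theorem the set of good points is open and closed. Hence all points are good.

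On each component of $z^{-1}(U_\infty)\subset\cR_1$, the function $\lambda_{\sigma_1}$ thus satisfies a polynomial equation with coefficients meromorphic on $U_\infty$. So the component is a finite branched covering of $U_\infty$. The same holds over $U_0$. Each component over $U_\infty$ contains a pole of $z$, so by Step 1 there are finitely many of them. The fibres of $z$ over $S^1$ are then finite, so there are also finitely many components over $U_0$. Hence $\cR_1$ is compact and $\lambda_{\sigma_1}$ is algebraic. The same applies to $\lambda_{\sigma_2}$, and (1) follows.
\end{proof}

\subsection{Failure of summability}
One might still hope to resum at every point by allowing infinite blocks, or by using formal solutions other than $dy_p^\fo$. The next theorem excludes both possibilities.

\begin{theorem}\label{thm:nogo}
Let $0<\kappa<\pi/2$. There is a dense subset of $M_0$ at whose points the following holds.
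\begin{enumerate}
\item All $z_i$, $\bar z_j$ are nondegenerate, and none of the formal solutions $dy_q^\fo$, with $q\in S^1$ or $q=z_i,\bar z_j$, is summable in any direction.
\item For all but finitely many $p\in S^1$ there is an arc of directions of length $2\kappa$ outside which no formal solution $e^{\zeta u_p}(du_p+r_1\zeta^{-1}+\cdots)$, $r_k\in T_\hla^*M$, is summable.
\end{enumerate}
\end{theorem}

In particular, no formal solution in (2) is summable in two opposite directions, as the definition of $Y_\rt$ and $Y_\lt$ requires. The rest of the section is devoted to the proof.

\begin{lemma}\label{lem:generic}
Let $M_0'$ be the set of points at which all $z_i$, $\bar z_j$ are nondegenerate and $p\mapsto u_p$ takes some value exactly once on $S^1$. Then $M_0'$ is open and dense. At its points $u_p$ is simple for all but finitely many $p$.
\end{lemma}

\begin{proof}
Both conditions are open, the second because $p\mapsto u_p$ is an immersion. The first is achieved by adding $c/z$ to $\lambda$ and $cz$ to $\bla$, for small generic $c$. For the second, let $p_0,\dots,p_k$ be all the preimages of one value. Add $cP$ to $\bla$, where $P$ is a polynomial with $P(p_j)=\delta_{j0}$ and $P'(p_j)=0$. Then $u_{p_0}$ moves by $c\sigma(p_0)$, while near $p_j$, $j\geq1$, the value $u_p$ moves by $O(|c||p-p_j|)$. Let $c\to0$ in such a direction that $c\sigma(p_0)$ is transversal to the curve at $p_1,\dots,p_k$. Then the new value $u_{p_0}$ is taken only once.

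At a point of $M_0'$, consider the compact set of pairs $p\neq p'$ in $S^1$ with $u_p=u_{p'}$. Locally it is given by $p'=\vartheta(p)$ and $|\vartheta(p)|=1$, with $\vartheta$ biholomorphic. By analyticity, its non-isolated points project to an open and closed subset of $S^1$. This subset is proper, hence empty. So the set of pairs is finite. Also, only finitely many $u_p$ equal a discrete canonical coordinate.
\end{proof}

We use a lacunary series of the classical Lusin--Privalov type. Define $h$ on the unit disc by $h(0)=h'(0)=0$ and
\[
h''(z)=\sum_{n\geq1}10^nz^{10^{4n}} .
\]
Then $h$ is $C^1$ on the closed disc, and $h''(z)=O((1-|z|)^{-1/4})$. On the circle $|z|=\exp(-10^{-4n})$ the $n$-th term has modulus $10^n/e$, and the others add up to less than $10^n/8$. Hence $h''$ is unbounded along every path that tends to the unit circle.

Fix $\hla^*=(\lambda^*,\bla^*)\in M_0'$, and consider
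\begin{equation}\label{eq:pert}
\lambda=\lambda^*+\beta\,h\big(1/(Rz)\big),\qquad\bla=\bla^*+\beta\,h(z/R).
\end{equation}
The number $R>1$ will be chosen close to $1$, depending only on $\hla^*$ and $\kappa$. For small $\beta$ these points lie in $M_0'$, and they tend to $\hla^*$ as $\beta\to0$. It suffices to prove (1) and (2) at~\eqref{eq:pert} for all small $\beta\neq0$.

The function $\lambda_\sigma$ is holomorphic on the domain $\Omega_\sigma$ given by $1/R<|z|<R$ if $\sigma\neq0,1$, by $1/R<|z|<\infty$ if $\sigma=0$, and by $0<|z|<R$ if $\sigma=1$. Near the boundary circles of $\Omega_\sigma$ the derivative $\lambda_\sigma'$ is bounded, whereas $\lambda_\sigma''$ is unbounded along every path tending to them. Differentiating $\lambda_\sigma(z_\pm(\chi))=b-\chi$ twice gives $\lambda_\sigma''(z_\pm)=-\lambda_\sigma'(z_\pm)^3z_\pm''$. Therefore
\begin{equation}\label{eq:unbounded}
\text{$z_\pm''(\chi)$ is unbounded as $z_\pm(\chi)$ approaches a boundary circle of $\Omega_\sigma$.}
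\end{equation}

\subsection{Proof of Theorem~\ref{thm:nogo}, part (1)}
Suppose that $dy_q^\fo$ is summable along a ray. By Lemma~\ref{lem:cont}, $z_\pm$ are meromorphic along it. By~\eqref{eq:unbounded} they never reach a boundary circle, so they stay in $\Omega_\sigma$ while $\lambda_\sigma(z_\pm)\to\infty$. For $\sigma\in\Sigma$ this is impossible, since $\lambda_\sigma$ is bounded. For $\sigma=0,1$, both $z_+$ and $z_-$ tend to the only pole of $\lambda_\sigma$. This pole is simple, so $\lambda_\sigma$ is injective near it. Then $z_+=z_-$ identically, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:nogo}, part (2)}
We show that the integral in~\eqref{eq:borelgeneral} cannot cancel the singularity of the first term for $m=1,2,3$ at once. Given a direction $\phi$, put $y=e^{\ii\phi}s$ and $\chi=e^{\ii\phi}t$. We write $p(s)$, $z_\pm(s,t)$, $\Delta_m(s,t)$ for the functions of Section~\ref{sec:formal} in these variables. Then $z_\pm(s,t)=z(s,\pm\sqrt{t-s})$, where $z(s,\varsigma)$ is the analytic solution of
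\begin{equation}\label{eq:chart}
\lambda_{\sigma(p(s))}(z)=u_p-e^{\ii\phi}(s+\varsigma^2),\qquad z(s,0)=p(s).
\end{equation}
Put $\rho(s,\varsigma)=\log|z(s,\varsigma)|$ for real $s$ and $\varsigma$.

\emph{Step 1. Choice of $R$.} At $\hla^*$, the derivative $\partial_\varsigma\rho(0,0)$ vanishes for exactly one direction $\phi=\phi_p$ modulo $2\pi$. From now on $\phi$ is at distance at least $\kappa$ from $\phi_p$. Choose the sign of $\varsigma$ so that this derivative is positive. By compactness, there are $c_1,c_2>0$ with
\begin{equation}\label{eq:rho}
\partial_\varsigma\rho>c_1,\qquad|\partial_s\rho|<c_2
\end{equation}
on a closed neighbourhood of $(0,0)$ independent of $p$ and $\phi$. Take $\varsigma_1>0$ so small that this neighbourhood contains the rectangle $0\leq s\leq\varsigma_1^2$, $|\varsigma|\leq\varsigma_1$, and that $4(c_2+1)\varsigma_1\leq c_1$. Put $\log R=c_1\varsigma_1/2$. We also take $\varsigma_1$ small enough for $\hla^*$ to be holomorphic on $1/R\leq|z|\leq R$. Note that
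\[
(c_2+1)\varsigma_1^2\leq\tfrac12\log R,
\]
so $p(s)$ stays in a compact part of the open annulus.

Extend $h$ to a $C^1$ function on $\C$. For small $\beta$, equation~\eqref{eq:chart} at the point~\eqref{eq:pert} has a solution on the rectangle that is $C^1$-close to the unperturbed one, uniformly in $p$ and $\phi$. Near $\varsigma=0$ this follows from the holomorphic Morse lemma with parameters, and elsewhere from the implicit function theorem. So~\eqref{eq:rho} holds on the rectangle for~\eqref{eq:pert}, and we work at that point from now on.

\emph{Step 2. The kernels.} The functions $\rho_\pm(s,t)=\pm\log|z_\pm(s,t)|$ satisfy, for $0\leq s<t\leq\varsigma_1^2$,
\[
\partial_t\rho_\pm\geq\frac{c_1}{2\varsigma_1}\geq1,\qquad\partial_s\rho_\pm\leq c_2-\frac{c_1}{2\varsigma_1}\leq-1,\qquad\rho_\pm\geq-\tfrac12\log R .
\]
Since $\rho_\pm(0,\varsigma_1^2)>\log R$, there is a first $t_0<\varsigma_1^2$ at which one of $\rho_\pm(0,t)$ equals $\log R$. On the triangle $\mathsf T=\{0\leq s\leq t\leq t_0\}$ we obtain
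\[
\big|\log|z_\pm(s,t)|\big|\leq\log R-(t_0-t+s).
\]
Thus $z_\pm$ lie in the open annulus except at the corner $(0,t_0)$. Near the corner $\partial_tz_\pm$ are bounded, and $\partial_t^2z_\pm=e^{-\ii\phi}\lambda''_{\sigma(p(s))}(z_\pm)(\partial_tz_\pm)^3$. Moreover $\Delta_m$ is odd in $\sqrt{t-s}$. It follows that
\[
\Delta_m(s,t)=\sqrt{t-s}\,A_m(s,t),
\]
where $A_m$ is real-analytic on $\mathsf T\setminus\{(0,t_0)\}$, the functions $A_m$ and $\partial_tA_m$ are bounded, and
\begin{equation}\label{eq:A}
\partial_t^2A_m=O\big((t_0-t+s)^{-1/4}\big),\qquad A_m(t,t)=2\,\partial_\varsigma z(t,0)\,p(t)^{m-1}\neq0 .
\end{equation}

\emph{Step 3. The contradiction.} By Lemma~\ref{lem:generic} we may assume that $u_p$ is simple. Suppose that a formal solution as in (2) is summable in the direction $\phi$. By Proposition~\ref{prop:general} and~\eqref{eq:borelgeneral}, there is a series $\psi\in\C[[s]]$ such that, for $m=1,2,3$,
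\begin{equation}\label{eq:I}
I_m(t)=\Delta_m(0,t)+\int_0^t\psi(s)\Delta_m(s,t)\,ds
\end{equation}
is $\sqrt t$ times the Taylor series of a function analytic on $[0,t_0]$. By Lemma~\ref{lem:volterra} with $A=A_1$, the series $\psi$ defines a bounded analytic function on $[0,t_0)$. The substitution $s=\nu t$ shows that the right-hand side of~\eqref{eq:I} is analytic on $(0,t_0)$. So~\eqref{eq:I} holds there for all three values of $m$.

For $m=1,2$ put $\Theta_m(s,t)=\Delta_{m+1}(s,t)-p(t)\Delta_m(s,t)$. By~\eqref{eq:A}, this kernel is $(t-s)^{3/2}$ times an analytic function near the diagonal, and
\[
\partial_t^2\Theta_m=O\big((t-s)^{-1/2}+s^{-1/4}\big).
\]
Hence $\int_0^t\psi(s)\Theta_m(s,t)ds$ has a bounded second derivative. So does $I_{m+1}(t)-p(t)I_m(t)$ near $t_0$. Therefore $\partial_t^2\Theta_m(0,t)$ is bounded as $t\to t_0$. With $z_\pm=z_\pm(0,t)$, this says that
\[
z_+^{m-1}(z_+-p(t))\,\partial_t^2z_+-z_-^{m-1}(z_--p(t))\,\partial_t^2z_-,\qquad m=1,2,
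\]
are bounded. At $t_0$ we have $|z_+|>1>|z_-|$, so each of $(z_\pm-p(t))\partial_t^2z_\pm$ is bounded. One of $z_\pm$ tends to a boundary circle, whereas $p(t_0)$ lies in the open annulus. For that one $\partial_t^2z_\pm$ is bounded, which contradicts~\eqref{eq:unbounded}.\qed

\appendix

\section{Moments along a thimble}

\begin{lemma}\label{lem:moments}
Let $f$, $w$, $g$ be meromorphic functions on a compact Riemann surface $C$, and let $\zeta\neq0$. Let $\gamma$ be a thimble of $f$ through a nondegenerate critical point $q$, with its ends bent near the poles so that $e^{\zeta f}$ decays. Suppose that $w$ and $g$ are regular and $dw\neq0$ along $\gamma$. If
\begin{equation}\label{eq:moments}
\int_\gamma e^{\zeta f}w^kg\,dw=0\qquad\text{for all }k\geq0,
\end{equation}
then $g=0$.
\end{lemma}

\begin{proof}
Put $\partial=d/dw$, $\nabla=\partial+\zeta\,\partial f$ and $L=\C(w,f)$. Let $\cM$ be the space of all meromorphic $g$ that are regular on $\gamma$ and satisfy~\eqref{eq:moments}. It is a $\C[w]$-module, and integration by parts shows that it is stable under $\nabla$. So $V=\C(w)\cM$ is stable under $\nabla$. Suppose that $V\neq0$.

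We first show that $V$ is a vector space over $L$. Let $0\neq g\in V$, and regard $G=e^{\zeta f}g$ as a multivalued function of $w$. Let $f_1,\dots,f_n$ be the distinct branches of $f$ near a generic point. No two differ by a constant, since the irreducible equation relating $w$ and $f$ cannot be invariant under a translation of $f$. So the $e^{\zeta f_i}$ are linearly independent over the algebraic functions. The span $E$ of the branches of $G$ is thus the direct sum of the spaces $E_i$ spanned by the branches with exponent $f_i$.

Choose a basis of $E$ made of branches. Its Wronskian is nonzero, so there is a unique differential operator $D$ of order less than $\dim E$ that acts on each $E_i$ as multiplication by $f_i$. The exponentials cancel in Cramer's rule, so the coefficients of $D$ are algebraic. By uniqueness they are single-valued, hence rational in $w$. The identity $DG=fG$ now gives $fg\in V$, as claimed.

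Let $\cO$ be the ring of meromorphic functions on $C$ that are regular where $w$ is finite. It is a finitely generated $\C[w]$-module, and so is $\Lambda=V\cap\cO$. Hence $Q(w)\Lambda\subset\cM$ for some polynomial $Q\neq0$. We may assume that $Q(w)$ vanishes at all zeros of $dw$. Let $P$ be the set of poles of $f$ at which $w$ is finite, and put
\[
\cM'=\{g\in V\mid g/Q(w)\text{ is regular outside }P\cup w^{-1}(\infty)\}.
\]
This is a nonzero $\C[w,f]$-module. We claim that $\int_\gamma e^{\zeta f}g\,dw=0$ for all $g\in\cM'$.

Choose $r\in L\cap\cO$ such that $1-\zeta r\,\partial f$ vanishes on $P$, and $r$ vanishes to high order at the zeros of $Q(w)$ outside $P$. The Chinese remainder theorem allows this: $1/\partial f$ is regular on $P$, and the two sets lie over disjoint sets of places of $L$, being separated by $f$. The map
\[
g\longmapsto g-\nabla(rg)=(1-\zeta r\,\partial f)g-\partial(rg)
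\]
preserves both $\cM'$ and the integral. At a point of $P$ where $w$ has ramification index $n$, we have $\ord r=n-\ord f>n$, while $\partial$ lowers orders by at most $n$. So the map strictly increases the order of $g$ at every point of $P$. After finitely many iterations we arrive in $Q(w)\Lambda\subset\cM$, which proves the claim.

Take $0\neq g\in\cM'$. Multiplying by $w-w(q)$ if necessary, we may assume that $g$ has even order at $q$. The claim, applied to the functions $f^kg$, shows that all derivatives of $\zeta'\mapsto\int_\gamma e^{\zeta'f}g\,dw$ vanish at $\zeta$. So this function and its analytic continuation vanish identically. But Laplace's method along the thimble gives a nonzero leading term, a contradiction.
\end{proof}

\section{An Abel--Volterra equation}

\begin{lemma}\label{lem:volterra}
Let $A(s,t)$ be real-analytic on $\{0\leq s\leq t\leq t_0\}\setminus\{(0,t_0)\}$. Suppose that $A$ and $\partial_tA$ are bounded, that $\partial_t^2A=O((t_0-t+s)^{-1/4})$, and that $A(t,t)\neq0$ on $[0,t_0]$. Let $\psi\in\C[[s]]$ be such that the formal series
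\[
I(t)=\sqrt t\,A(0,t)+\int_0^t\psi(s)\sqrt{t-s}\,A(s,t)\,ds
\]
is $\sqrt t$ times the Taylor series of a function analytic on $[0,t_0]$. Then $\psi$ is the Taylor series of a bounded analytic function on $[0,t_0)$.
\end{lemma}

\begin{proof}
Apply the operator~\eqref{eq:abel}. The function $JI$ is analytic on $[0,t_0]$, and formally $JI(t)=K(0,t)+\int_0^t\psi(s)K(s,t)ds$, where
\[
K(s,t)=\frac{t-s}{\sqrt\pi}\int_0^1\sqrt{\frac{\nu}{1-\nu}}\;A\big(s,s+\nu(t-s)\big)\,d\nu .
\]
This kernel is analytic away from the corner, with $K(t,t)=0$ and $\partial_tK(t,t)=\frac{\sqrt\pi}2A(t,t)$. Since $t_0-\nu(t-s)\geq(1-\nu)t_0$ and $(1-\nu)^{-3/4}$ is integrable, $\partial_t^2K$ is bounded. Two differentiations give
\[
\tfrac{\sqrt\pi}2A(t,t)\,\psi(t)+\int_0^t\partial_t^2K(s,t)\,\psi(s)\,ds=(JI)''(t)-\partial_t^2K(0,t).
\]
This is a Volterra equation of the second kind with bounded data. For each $t_1<t_0$, Picard iteration converges on a thin convex complex neighbourhood of $[0,t_1]$. So the equation has an analytic solution on $[0,t_0)$, which is bounded by Gronwall's inequality. Its formal solution is unique, hence $\psi$ is the Taylor series of this function.
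\end{proof}

\end{document}
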